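\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\newtheorem{case}{Case}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The defect of quartic $3$-folds\\ without planes or quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}

Let $Y\subset\PS^4$ be a complex quartic $3$-fold with isolated
singularities. The hyperplane class $H$ generates $\Pic Y$, but the group
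$\Cl Y$ of Weil divisor classes may be much larger. The \emph{defect}
$\sigma(Y)=\rk\Cl Y-1$ records the difference; for terminal $Y$ it equals
$b_4(Y)-b_2(Y)$. The simplest way to give $Y$ a positive defect is to make it
contain a plane or a quadric surface. In this paper, I determine how large the
defect can be when these surfaces are absent.

Kaloghiros \cite[Theorem 1.1]{Kal07} bounds the defect of a terminal quartic by
$15$ in general, by $11$ if it contains no plane, and by $8$ if it contains
neither a plane nor a quadric. The Burkhardt quartic has defect $15$. The second
bound has since become $10$, a value attained by determinantal quartics with
$40$ nodes studied by Pettersen; see \cite{Kal11} with its erratum, and
\cite[Theorem 8.17, Remark 8.18]{CHNP13}. The bound $8$ is stated again in
\cite[Theorem 1.1]{Kal11}. It is observed in \cite{Kal12} that the estimates of
\cite{Kal11} leave room for improvement, but I know of no determination of the
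optimal bound in the third case. My first result settles this case, and it does
not require $Y$ to be terminal.

Write $E_6^*$ for the weight lattice of $E_6$, and $\Lambda(m)$ for a lattice
$\Lambda$ with its form multiplied by $m$. The group $\Cl Y$ is a lattice for
the intersection form of a general hyperplane section.

\begin{thm}[Main Theorem 1]\label{thm:1}
Let $Y\subset\PS^4$ be a quartic $3$-fold with isolated singularities that is
not a cone. If $Y$ contains neither a plane nor a quadric, then
\[\sigma(Y)\le 6,\]
and each of the values $0,\dots,6$ is attained by a terminal quartic. If
$\sigma(Y)\ge5$, then $Y$ is terminal and $\Cl Y\simeq\Z H\oplus\Lambda(-3)$,
where:
\begin{enumerate}
\item $\Lambda=E_6^*$ if $\sigma(Y)=6$,
\item $\Lambda$ is the orthogonal complement of a root in $E_6^*$ if
$\sigma(Y)=5$.
\end{enumerate}
\end{thm}

A quartic of defect $6$ is obtained from a quadric of rank $4$ in $\PS^4$ by
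blowing up five pairwise incident conics (Example~\ref{exa:E6}). The bound fails
for cones (Remark~\ref{rem:cone}).

The second main theorem of \cite{Kal07}, developed in \cite{Kal12}, explains a
positive defect by the presence of a surface of low degree. My second result
gives the optimal relation between the two. If $\sigma(Y)>0$, let $\mu(Y)$ be
the least degree of a prime divisor on $Y$ that is not Cartier.

\begin{thm}[Main Theorem 2]\label{thm:2}
Let $Y\subset\PS^4$ be a quartic $3$-fold with isolated singularities that is
not a cone, and assume that $\sigma(Y)>0$. Then $\sigma(Y)$ is at most:
\begin{enumerate}
\item $4$ if $\mu(Y)=3$,
\item $6$ if $\mu(Y)=4$,
\item $2$ if $\mu(Y)=5$ or $6$,
\item $1$ if $\mu(Y)\ge7$.
\end{enumerate}
Each bound is attained by a terminal quartic, the third for both values of
$\mu$.
\end{thm}

With the earlier results for $\mu=1,2$, which I neither use nor reprove, the
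maximal defect of a terminal quartic is therefore as follows.
\[
\begin{array}{c|ccccccc}
\mu&1&2&3&4&5&6&\ge7\\ \hline
\max\sigma&15&10&4&6&2&2&1
\end{array}
\]

\subsection{Outline of the paper}

Section~\ref{sec:lattice} puts a positive definite form $\Delta$ on
$\Cl Y/\Z H$ and shows that its short vectors are classes of surfaces of low
degree. It also recalls how to deform $Y$ while keeping only part of its class
group. This use of Namikawa's smoothing theorem comes from \cite{Kal07,Kal12}.

In Section~\ref{sec:mmp}, I run the Minimal Model Program (MMP) in a variant of
Kaloghiros' category of weak-star Fano $3$-folds. Her bounds come from counting
the divisorial contractions. I estimate instead their effect on the
discriminant of the Picard lattice. Hermite's inequality then shows that
$\Delta$ takes a positive value at most $20$ as soon as $\sigma\ge3$.

In the absence of planes and quadrics, this value is $16$, $17$ or $20$. The
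three cases correspond to a del Pezzo fibration, a conic bundle and a
determinantal equation, and Section~\ref{sec:special} bounds the defect in each
of them. Section~\ref{sec:bound} deals with non-terminal points and completes
the proof of the upper bounds.

Section~\ref{sec:examples} constructs the extremal quartics by blowing up curves
that lie on a suitable K3 surface. For Picard rank $2$, this method is familiar
from \cite{BL12,ACM17}.

\section{The lattice of a quartic $3$-fold}\label{sec:lattice}

In this section, I translate the hypotheses of the main theorems into
conditions on a quadratic form.

\subsection{Definitions and basic results}

\begin{dfn}
A \emph{quartic lattice} is an even lattice $L$ of signature $(1,\sigma)$ with
a vector $H$ such that $H^2=4$. Set $\deg D=H\cdot D$ and
\[
\Delta(D,D')=\deg D\,\deg D'-4\,D\cdot D',\qquad \Delta(D)=\Delta(D,D).
\]
The form $\Delta$ descends to a positive definite form on $M=L/\Z H$. Its
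minimum on non-zero vectors is denoted by $\lambda$, with $\lambda=\infty$ if
$M=0$. I say that $L$ \emph{represents} $m$ if $\Delta(D)=m$ for some $D$.
\end{dfn}

Orthogonal projection away from $H$ shows that
\begin{equation}\label{eq:det}
\det M=4^{\sigma-1}\,|\det L|.
\end{equation}
Since $\Delta(D)\equiv(\deg D)^2\pmod 8$, the positive values of $\Delta$ lie
among
\[1,\ 4,\ 8,\ 9,\ 12,\ 16,\ 17,\ 20,\ 24,\ 25,\ 28,\ 32,\ \dots\]
and $\Delta(D)$ determines $\pm\deg D$ modulo $4$.

Let $Y$ be a quartic $3$-fold with isolated singularities, and let $S$ be a very
general hyperplane section; it is a non-singular K3 surface. Ravindra and
Srinivas \cite{RS09} prove that, for a normal projective $3$-fold with
$\omega(1)$ globally generated, restriction to a very general hyperplane section
is an isomorphism of class groups. Hence $L=\Cl Y=\Pic S$ is a quartic lattice.

An integral curve $C\subset S$ has $C^2\ge-2$, so that
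\begin{equation}\label{eq:prime}
\Delta(C)\le(\deg C)^2+8.
\end{equation}
By Bertini's theorem, the same holds for prime divisors on $Y$.

\begin{rem}\label{rem:low}
Suppose that $\lambda\ge16$. By \eqref{eq:prime}, every prime divisor on $S$ or
on $Y$ has degree at least $3$, so non-zero effective divisors of degree at most
$5$ are prime. Those of degree $3$ have $\Delta=17$ and square $-2$. Those of
degree $4$ outside $|H|$ have $\Delta=16$ or $24$, and square $0$ or $-2$.
\end{rem}

\subsection{Short vectors and surfaces of low degree}

\begin{pro}\label{pro:lift}
The quartic $Y$ contains neither a plane nor a quadric if and only if
$\lambda\ge16$. Assume that this holds. For each column of the table
\[
\begin{array}{c|ccccccc}
\Delta(D)&16&17&17&20&24&25&28\\ \hline
\deg D&4&3&5&6&4&5&6\\
D^2&0&-2&2&4&-2&0&2\\
h^0(Y,D)\ge&2&1&3&4&1&1&1
\end{array}
\]
whose first entry is represented by $L$, there is a class $D$ with the listed
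invariants. If $\Delta(D)\le20$, then $H^1(S,D+kH)=0$ for all $k\in\Z$.
\end{pro}

\begin{proof}
For any Weil divisor $D$, the sequence
\begin{equation}\label{eq:res}
0\to\OO_Y(D-H)\to\OO_Y(D)\to\OO_S(D)\to0
\end{equation}
is exact. As $\OO_Y(D)$ is reflexive, $H^1(Y,D-kH)=0$ for $k\gg0$. Therefore
\begin{equation}\label{eq:lift}
h^0(S,D)-h^0(Y,D)\le h^1(Y,D-H)\le\sum_{k\ge1}h^1(S,D-kH).
\end{equation}

Since $H$ is very ample on $S$, there is no class of square $-2$ and degree $0$,
and none of square $0$ and degree $1$ or $2$. Thus $1,4,8$ are not represented.
If $9$ or $12$ is represented, then by Riemann--Roch $S$ contains a line or a
plane conic $D$. This curve is a complete intersection in $\PS^3$, so
$H^1(S,kH-D)=0$ for all $k$. By Serre duality and \eqref{eq:lift}, $D$ is
effective on $Y$. Together with Remark~\ref{rem:low}, this proves the first
assertion.

Now let $\lambda\ge16$. Replacing $D$ by $\pm D+kH$, we obtain the listed degree
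and square. The classes $D+kH$ of square at least $-2$ have the form
$\pm(G+jH)$, where $j\ge0$ and $G$ is effective on $S$. Here either
$\deg G\le5$, or $\deg G\in\{6,7\}$ and $G^2>0$. I claim that $G$ is reduced and
connected. If it is not integral, then $G=C_1+C_2$ with $\deg C_1=3$ and
$C_1^2=-2$, and either $C_2\sim H$ or $C_2^2\le0$. In both cases
$C_1\cdot C_2>0$, which proves the claim. Adding general hyperplane sections
preserves both properties, so all these classes have $h^1=0$.

The remaining classes $G=D+kH$ have $|\deg G|\le3$ and $G^2\le-4$. Neither $G$
nor $-G$ is effective, so $h^1(S,G)=-2-G^2/2$. This number is $1$ when
\[(\Delta,\deg G)=(24,0),\quad(25,1),\quad(28,\pm2),\]
and $0$ otherwise. Now \eqref{eq:lift} gives every column except $\Delta=24$.

In that case, let $G=D-H$. By \eqref{eq:res} and \eqref{eq:lift}, both maps
$H^1(Y,\pm G)\to H^1(S,\pm G)$ are injective. Their targets are $1$-dimensional
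and Serre dual. Their images are orthogonal, because the cup product factors
through $H^2(Y,\OO_Y)=0$. After changing the sign of $G$ if necessary,
$H^1(Y,G)=0$, and then $G+H$ is effective on $Y$.
\end{proof}

\subsection{Deformations of the lattice}

The next statement combines the smoothing theorem of Namikawa and Takagi
(\cite{Nam97}, \cite[Theorem 0.3]{Min01}) with \cite[\S1]{JR11}.

\begin{thm}\label{thm:smooth}
Let $V$ be a terminal Gorenstein Fano $3$-fold, and let $Z\to V$ be a small
projective birational morphism with $Z$ normal. Then $Z$ deforms to a
non-singular projective $3$-fold $X$ with $-K_X$ nef and big. There is an
isomorphism $\Pic X\simeq\Pic Z$ that preserves the canonical class and
intersection numbers.
\end{thm}

By Kawamata--Viehweg vanishing, the anticanonical model of $X$ is a small
deformation of $V$. It is therefore terminal, so the anticanonical map of $X$ is
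small. If $V$ is a quartic, so is this model.

\begin{lem}\label{lem:deform}
Let $Y$ be a terminal quartic and let $0\le\tau\le\sigma(Y)$. There is a
terminal quartic $Y'$ of defect $\tau$ that has a projective small resolution,
and an isometric embedding $\Cl Y'\to\Cl Y$ that preserves $H$. If
$\tau=\sigma(Y)$, this embedding is an isomorphism.
\end{lem}

\begin{proof}
Let $\widetilde Y\to Y$ be a small $\Q$-factorialisation; then
$\Pic\widetilde Y=\Cl Y$ \cite{Kaw88}. The cone of curves of $\widetilde Y/Y$ is
rational polyhedral of dimension $\sigma(Y)$, and its faces can be contracted.
Contract a face of dimension $\sigma(Y)-\tau$, and apply
Theorem~\ref{thm:smooth} to the resulting $3$-fold.
\end{proof}

\section{The Minimal Model Program and the discriminant}\label{sec:mmp}

The aim of this section is to show that a terminal quartic of defect at least
$2$ has a short vector in its lattice.

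\subsection{MMP for admissible $3$-folds}

For a non-singular projective $3$-fold $X$, I write $A=-K_X$ and put triple
intersection numbers in parentheses. The group $\Pic X$ carries the form
$D\cdot D'=(ADD')$. When $X$ is a small resolution of a quartic $Y$, this is the
form of $\Cl Y$. Set
\[
n(X)=\tfrac12(A^3),\qquad d(X)=|\det\Pic X|,\qquad u(X)=n(X)\,d(X).
\]

\begin{dfn}
The $3$-fold $X$ is \emph{admissible} if $A$ is nef and big and $(A^2T)\ge3$ for
every prime divisor $T$. It is \emph{primitive} if, in addition, no $3$-fold
obtained from $X$ by flops has a divisorial extremal contraction.
\end{dfn}

An admissible $3$-fold is log Fano, so the MMP can be run for any divisor
\cite{BCHM10}. Small extremal rays are $A$-trivial \cite{Mor82}, and $A$-trivial
rays are small by definition. A flop preserves non-singularity \cite{Kol89}, the
lattice $\Pic X$ and the class $A$, hence also admissibility. The first
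assertion of the next lemma is the analogue of \cite[Theorem 3.2]{Kal11}.

\begin{lem}\label{lem:step}
Let $X$ be admissible and let $\phi\colon X\to X'$ be an extremal contraction of
a divisor $E$. Then $\phi$ is the blow up of a point or of a non-singular curve,
$X'$ is admissible, and the minimum of $(A^2T)$ over prime divisors does not
decrease. The map $\phi^*$ is an isometric embedding. Write $n=n(X)$ and
$n'=n(X')$. Then $n'-n\ge(A^2E)-1$ and, if $\Pic X$ is hyperbolic,
\begin{equation}\label{eq:step}
d(X)\le d(X')\,\frac{(n'-n-1)^2+4n'}{2n'}.
\end{equation}
\end{lem}

\begin{proof}
In Mori's classification \cite{Mor82}, the types E3, E4 and E5 have
$(A^2E)\le2$. Hence $X'$ is non-singular and $\phi$ is a blow up as stated. Put
$B=\phi^*(-K_{X'})$.

If the centre is a point, then $B=A+2E$, $(A^2E)=4$ and $n'-n=4$. If it is a
curve of genus $p$ and anticanonical degree $a$, then $B=A+E$ and
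\[
(A^2E)=a+2-2p,\quad n'-n=a+1-p,\quad E\cdot E=2p-2,\quad B\cdot E=a.
\]
In particular $a>0$, and $B$ is nef in both cases. For a prime divisor $T\ne E$,
we have $(B^2T)\ge(ABT)\ge(A^2T)$. Finally, $(E\,\phi^*D\,\phi^*D')=0$ for all
$D,D'$, so $\phi^*$ is isometric. It remains to prove \eqref{eq:step}.

For a point, $E$ is orthogonal to $\Pic X'$ and $d(X)=2d(X')$. For a curve, let
$E'$ be the orthogonal projection of $E$ to $\Pic X'\otimes\Q$. The Hodge index
inequality gives $E'\cdot E'\le a^2/2n'$. With $b=n'-n-1=a-p$, we get
\[
\frac{d(X)}{d(X')}=E'\cdot E'-E\cdot E\le\frac{(b+p)^2}{2n'}+2-2p
\le\frac{b^2}{2n'}+2.
\]
The last inequality holds because $p\le b<n'$.
\end{proof}

\begin{lem}[End product of the MMP]\label{lem:end}
Let $X$ be primitive, and write $n=n(X)$ and $d=d(X)$. One of the following
holds:
\begin{enumerate}
\item $\rho(X)=1$ and $X$ is a Fano $3$-fold of index $i$. Then $d=2n/i^2$, and
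$n\le11$, $n\le20$, $n=27$, $n=32$ for $i=1,2,3,4$ respectively.
\item $\rho(X)=2$ and $X$ is a del Pezzo fibration. Then $d\le36$ and $n\le11$,
or $d\le16$ and $n\le20$, or $d\le9$ and $n=27$.
\item $\rho(X)=2$ and $X$ is a conic bundle over $\PS^2$. Then $d\le36-n$ or
$d\le81-4n$.
\item $\rho(X)=3$ and $X$ is a conic bundle over $\PS^1\times\PS^1$. Then
$d\le64-2n$ or $d\le144-8n$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a $K$-negative extremal ray, and it is of fibre type. If $\rho(X)=1$,
the bounds are those of Iskovskikh's classification \cite{IP99}.

Suppose that $X$ has an extremal conic bundle structure $\pi\colon X\to U$. The
surface $U$ is non-singular and rational. If $C\subset U$ is a curve, the
$\pi^*C$-MMP consists of flops. It makes $\pi^*C$ nef, so
$2C^2=\pi^*C\cdot\pi^*C\ge0$. Hence $U$ is $\PS^2$ or $\PS^1\times\PS^1$.

I use the following standard facts on the discriminant curve $\Theta$
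\cite[\S3]{Pro18}. First, $A\cdot\pi^*C=(-4K_U-\Theta)\cdot C$. Second, $\Theta$
is nodal, and each of its non-singular rational components meets the other
components in at least two points. Third, if $\Theta=\emptyset$ then $X$ is the
projectivisation of a vector bundle, so that $\pi^*\Pic U+\Z A$ has index $2$ in
$\Pic X$. This sublattice has discriminant $(12-\delta)^2-4n$ if $\Theta$ has
degree $\delta$, and $4(8-a)(8-b)-8n$ if $\Theta$ has bidegree $(a,b)$. For
$\Theta\ne\emptyset$, the second fact gives $\delta\ge3$ or $a,b\ge2$. This
yields cases 3 and 4.

Otherwise, $\rho(X)=2$ and $X$ is a del Pezzo fibration of degree $k$. By
\cite[Theorem 3.5]{Mor82}, either $k\le6$, or $X$ is a quadric bundle ($k=8$) or
a $\PS^2$-bundle ($k=9$). The class of a fibre is isotropic, so $d$ is at most
$36$, $16$ or $9$ accordingly. The two rays cannot both be del Pezzo fibrations,
so the second one is small. The anticanonical model of $X$ then has Picard rank
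$1$, and by Theorem~\ref{thm:smooth} its index $i$ and its degree are as in
case 1. Restriction to a fibre shows that $i\le3$, that $i=2$ forces $k=8$, and
that $i=3$ forces $k=9$.
\end{proof}

\subsection{A bound on the discriminant}

\begin{pro}\label{pro:short}
Let $Y$ be a terminal quartic. If $\sigma(Y)\ge2$, then $\lambda\le28$. If
$\sigma(Y)\ge3$, then $\lambda\le20$.
\end{pro}

\begin{proof}
Suppose not. By Lemma~\ref{lem:deform}, we may assume that $Y$ has a projective
small resolution $X_0$ and that
\[
\sigma=2,\ \lambda\ge32\qquad\text{or}\qquad\sigma=3,\ \lambda\ge24.
\]
By \eqref{eq:prime}, every prime divisor has degree at least $4$. There is a
chain $X_0\dashrightarrow\dots\dashrightarrow X_r$ with $X_r$ primitive, in
which each map consists of flops followed by one divisorial contraction. All the
lattices $\Pic X_j\subset\Cl Y$ are hyperbolic. We have $n(X_0)=2$, and $n$
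increases by at least $3$ at each step.

By \eqref{eq:step}, $u(X_j)\le u(X_{j+1})\,\psi(n(X_{j+1}))$, where
\[
\psi(N)=\max_{0\le x\le N-1}\frac{x\big((N-1-x)^2+4N\big)}{2N^2}.
\]
For $x=tN$, the quotient equals $2t+t(N(1-t)-1)^2/2N$. This increases with $N$
when $N(1-t)\ge1$, so $\psi$ is increasing. Maximising a cubic polynomial gives
\[
\psi(20)=2.025,\qquad\psi(27)<2.52,\qquad\psi(35)<3.1,
\]
the maxima being at $x=9$, $x\approx11.08$ and $x\approx13.62$.

\setcounter{step}{0}
\begin{step}
A member of the chain with $\rho=2$ has $n\le35$. It satisfies $u\le410$ if
$n\le20$, $u\le315$ if $21\le n\le27$, and $u\le240$ if $n\ge28$.
\end{step}
If it is primitive, this follows from Lemma~\ref{lem:end}, since $d>0$.
Otherwise it is contracted to a Fano $3$-fold of index $i$ and degree $2n'$,
with $n\le n'-3$, and
\[
u\le\frac{n\big((n'-n-1)^2+4n'\big)}{i^2}\le\frac{2n'^2}{i^2}\,\psi(n').
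\]
For $i=4,3,2$, the right hand side is at most $397$, $409$, $405$. For $i=1$, we
have $n\le8$ and $u\le n((10-n)^2+44)\le384$. If $n\ge21$, then either $i=3$ and
$n\le24$, or $i=4$ and $n\le29$. The middle term is less than $311$ for these
values, and less than $240$ for $n=28,29$.

\begin{step}
A member of the chain with $\rho=3$ has $u<831$.
\end{step}
If it is primitive, $u\le648$ by Lemma~\ref{lem:end}. Otherwise, by Step 1, $u$
is at most the largest of $410\cdot2.025$, $315\cdot2.52$ and $240\cdot3.1$.

\begin{step}
Hermite's inequality gives a contradiction.
\end{step}
If $r\ge1$, put $n_1=n(X_1)\ge5$. Inequality \eqref{eq:step} reads
\begin{equation}\label{eq:last}
d(X_0)\le\frac{u(X_1)}2\Big(1-\frac2{n_1}+\frac9{n_1^2}\Big)<\frac{u(X_1)}2.
\end{equation}
If $\sigma=3$, then $r\ge1$ and $d(X_0)\le415$ by Step 2. A positive definite
ternary form satisfies $\lambda^3\le2\det M$. By \eqref{eq:det},
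$\lambda^3\le32\cdot415<24^3$, a contradiction.

Let $\sigma=2$. If $r=0$, then $d(X_0)\le128$. If $r\ge1$, the first exceptional
divisor has degree at least $5$ by \eqref{eq:prime}, so $n_1\ge6$. For
$6\le n_1\le20$, the factor in parentheses in \eqref{eq:last} is at most
$0.9225$, and $d(X_0)\le189$. For $n_1\ge21$, we get $d(X_0)\le157$. A positive
definite binary form satisfies $\lambda^2\le\frac43\det M$. Hence
$\lambda^2\le\frac{16}3\cdot189<32^2$, a contradiction.
\end{proof}

\section{Quartics containing a surface of low degree}\label{sec:special}

In this section, $Y$ is a terminal quartic with $\lambda\ge16$, and I bound its
defect when $L=\Cl Y$ represents $16$, $17$ or $20$. The conclusions only
involve $L$. By Lemma~\ref{lem:deform}, I may therefore assume that $Y$ has a
projective small resolution, which is then admissible.

Let $D$ be a class with $\deg D\le5$ and $h^0(Y,D)\ge2$. Every member of $|D|$
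is prime by Remark~\ref{rem:low}. Thus $D$ is movable, and the $D$-MMP consists
of flops. It leads to a small resolution $X$ on which $D$ is nef. By the
basepoint free theorem, $D=\pi^*D_U$ for a morphism $\pi\colon X\to U$ with
connected fibres onto a normal variety, and an ample Cartier divisor $D_U$.

\subsection{Conic bundles}

\begin{pro}\label{pro:17}
If $L$ represents $17$, then $\sigma(Y)\le4$.
\end{pro}

\begin{proof}
Take $D$ with $\deg D=5$, $D^2=2$ and $h^0(Y,D)\ge3$, and let
$\pi\colon X\to U$ be as above. The Hodge index inequality
$(AD^2)^2\ge(A^2D)(D^3)$ gives $(D^3)=0$, so $U$ is a surface. A general fibre
is a rational curve of degree $2$, hence $D_U^2=1$. Since $h^0(U,D_U)\ge3$, the
pair $(U,D_U)$ is $(\PS^2,\OO(1))$ \cite{KO73}.

The pull back of every line is prime, so $\pi$ contracts no divisor to a point.
For an irreducible curve $C\subset\PS^2$, let $m_C$ be the number of components
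of $\pi^*C$. Restriction to the generic fibre gives
\[\rho(X)\le2+\sum_C(m_C-1).\]
The preimage $\Sigma$ of a general line is a non-singular surface with
$K_\Sigma^2=(D(A-D)^2)=1$. The fibres of its ruling therefore have $7$ excess
components in total, and $\sum(m_C-1)\deg C\le7$. As $m_C=1$ for lines,
$\sum(m_C-1)\le3$ and $\rho(X)\le5$.
\end{proof}

\subsection{Determinantal quartics}

\begin{lem}\label{lem:h}
Let $S$ be a non-singular quartic surface whose Picard lattice has
$\lambda\ge16$. Let $h$ be a class with $h^2=4$ and $\deg h\in\{6,7\}$.
\begin{enumerate}
\item The class $h$ is very ample.
\item If $\deg h=6$ and $17$ is not represented, then $h\cdot C\ge3$ for every
curve $C$. If $16$ and $24$ are not represented either, then $h\cdot C\ge4$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{SD74}, for 1 we must exclude integral curves $C$ with $C^2=-2$ and
$h\cdot C\le0$, or with $C^2=0$ and $h\cdot C\le2$. In both cases $G=h-C$
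satisfies $G^2\ge0$ and $h\cdot G>0$, so $\deg G>0$. In the first case,
$G^2\ge2$ and $\deg G\le4$. Then $\Delta(G)\le8$, so $G=H$ and
$h^2=(H+C)^2\ge8$, which is false. In the second case, $\deg C\ge4$ and
$\deg G\le3$, so $0<\Delta(G)\le9$, which is false too.

For 2, let $C$ be integral, so that $\deg C\ge4$, and suppose that
$h\cdot C\le3$. The class $h-C$ has degree at most $2$ and $h\cdot(h-C)>0$. It
is not effective, hence $(h-C)^2\le-4$. This forces $h\cdot C=3$ and $C^2=-2$.
Now $2h-C$ has square $2$ and positive degree, so its degree is at least $5$ and
$\deg C\le7$. If $\deg C=4$, then $\Delta(C)=24$. Otherwise
$\Delta(h-C)=(6-\deg C)^2+16$ is $16$ or $17$.
\end{proof}

\begin{pro}\label{pro:20}
If $L$ represents $20$ but not $17$, then $\sigma(Y)\le3$. If it represents
neither $16$ nor $24$ in addition, then $\sigma(Y)\le2$.
\end{pro}

\begin{proof}
Take $h$ with $\deg h=6$ and $h^2=4$. By Proposition~\ref{pro:lift},
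\eqref{eq:res} and Serre vanishing, $H^i(Y,h+kH)=0$ for $i=1,2$ and all $k$.
Moreover $h^0(Y,h-H)=0$ and $h^0(Y,h)=4$. The module $\bigoplus_kH^0(Y,h+kH)$ is
thus Cohen--Macaulay of multiplicity $4$, and its Artinian reduction is
concentrated in degree $0$. As in \cite{Bea00}, there is a resolution
\[
0\to\OO_{\PS^4}(-1)^4\xrightarrow{\ \Phi\ }\OO_{\PS^4}^4\to\OO_Y(h)\to0.
\]
On the non-singular locus of $Y$, the system $|h|$ defines a morphism $\varphi$
to $\PS^3$. Its fibre over $v$ is cut out by the linear equations $v\Phi(y)=0$.
The image of $S$ is a K3 surface by Lemma~\ref{lem:h}, whereas $Y$ is rationally
connected. Hence $\varphi$ is dominant, and it is birational because its fibres
are linear.

Let $E_1,\dots,E_m$ be the prime divisors contracted by $\varphi$. Away from
them $\varphi$ is an open immersion, so $h$ and the $E_j$ generate $\Cl Y$, and
$\sigma(Y)\le m$. The ramification formula gives $4h-H\sim\sum a_jE_j$ with all
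$a_j\ge1$. Therefore $\sum a_j\,h\cdot E_j=10$, and the result follows from
Lemma~\ref{lem:h}.
\end{proof}

\subsection{Del Pezzo fibrations of degree $4$}

\begin{pro}\label{pro:16}
If $L$ represents $16$, then $\sigma(Y)\le6$. If $\sigma(Y)\ge5$, then $L$ is
the lattice described in Theorem~\ref{thm:1}.
\end{pro}

\begin{proof}
Take $F$ with $\deg F=4$, $F^2=0$ and $h^0(Y,F)\ge2$. It is the class of a fibre
of a morphism $X\to\PS^1$, all of whose fibres are integral. The geometric
generic fibre is a non-singular del Pezzo surface of degree $4$. Let $P$ be its
Picard group and $K$ its canonical class. Restriction embeds $L/\Z F$ in
$P\simeq\Z^6$, so $\sigma\le6$.

Assume now that $\sigma\ge5$. By Proposition~\ref{pro:17}, every prime divisor
has degree at least $4$. The group $P/\Z K$ is the weight lattice of $D_5$. The
$16$ lines map to the vectors $w=\frac12\sum_{i=1}^5\epsilon_ie_i$ with
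$\epsilon_i=\pm1$ and $\prod\epsilon_i=1$. The five lines that meet $w$ are
pairwise disjoint and map to the vectors $\epsilon_ie_i-w$.

The Galois group acts through the Weyl group of $D_5$. If $\sigma=6$, it acts
trivially. If $\sigma=5$, it acts non-trivially, since otherwise the lines would
give $L/\Z F=P$. It fixes a hyperplane, so it acts through a reflection, which
we may take to exchange $e_4$ and $e_5$. Let $\mathcal L$ be the set of
invariant lines; it has $16$ or $8$ elements. The vectors $w\in\mathcal L$
generate the invariant part of $P/\Z K$, which is therefore $W=M/\Z F$.

Identify $W$ with the orthogonal projection of $M$ to $F^\perp\subset
M\otimes\Q$. The projection $\overline D$ of a class $D$ satisfies
\begin{equation}\label{eq:proj}
D=\overline D+\tfrac14(\deg D-D\cdot F)\,F,\qquad
\Delta(\overline D)=\Delta(D)-(\deg D-D\cdot F)^2.
\end{equation}
Adding a multiple of $F$ to $D$ makes the last square at most $4$. Hence
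$\Delta\ge12$ on the non-zero vectors of $W$.

Each $w\in\mathcal L$ sweeps out a prime divisor $R_w$ with $R_w\cdot F=1$. It
cuts a section of the elliptic pencil $|F|$ on $S$, so $R_w^2=-2$. Put
$\delta_w=\deg R_w\ge4$, and let $T_w$ be the reduced divisor swept out by the
five lines that meet $w$.

\setcounter{step}{0}
\begin{step}
The degree of $T_w$ is $\delta_w+16$.
\end{step}
Run the $T_w$-MMP over $\PS^1$. It can only contract components of $T_w$. It
contracts all of them, because they cut disjoint $(-1)$-curves on the generic
fibre. The result is an admissible $3$-fold $X'$ with $\rho(X')=2$, fibred in
del Pezzo surfaces of degree $9$. It is a $\PS^2$-bundle \cite{Mor82}, so
$(-K_{X'})^3=54$. Restriction to the generic fibre shows that $-K_{X'}$ pulls
back to $H+T_w$. By Lemma~\ref{lem:step}, $(H+T_w)^2=54$.

On the generic fibre, $3R_w+T_w$ restricts to $-2K$. Thus $3R_w+T_w\sim2H+cF$
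for an integer $c$, and
\[54=(3H-3R_w+cF)^2=18-18\delta_w+18c.\]
Hence $c=\delta_w+2$ and $\deg T_w=8+4c-3\delta_w=\delta_w+16$.

\begin{step}
Every $R_w$ has degree $4$.
\end{step}
Let $\delta\ge4$ be the mean of the $\delta_w$. If $\sigma=6$, averaging Step 1
gives $5\delta=\delta+16$, so $\delta=4$.

If $\sigma=5$, then $T_w$ is the sum of three divisors $R_{w'}$ and of a prime
divisor $T'_w$. The latter has $T'_w\cdot F=2$ and projects to
$-(\epsilon_1e_1+\epsilon_2e_2+\epsilon_3e_3)$. By Step 1, its mean degree is
$16-2\delta$. By \eqref{eq:prime} and \eqref{eq:proj},
$\Delta(\overline{T'_w})\le4\deg T'_w+4$. Averaging over $\mathcal L$ gives
\[
36\le\Delta(e_1)+\Delta(e_2)+\Delta(e_3)\le68-8\delta.
\]
So $\delta=4$ again, and $\Delta(e_i)=12$ for $i\le3$.

\begin{step}
The lattice is as stated.
\end{step}
By \eqref{eq:proj}, $R_w=w+\frac34F$ and $\Delta(w)=15$ for all
$w\in\mathcal L$. The products $\epsilon_i\epsilon_j$ with $i<j\le\sigma-1$ are
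distinct non-trivial characters of the group of sign vectors of $\mathcal L$.
As $\Delta$ is constant on $\mathcal L$, it is diagonal in the basis
$e_1,\dots,e_5$ if $\sigma=6$, and in the basis $e_1,e_2,e_3,e_4+e_5$ if
$\sigma=5$. The diagonal entries add up to $60$. They are therefore
$12,12,12,12,12$ or $12,12,12,24$.

For $\sigma=6$ and the form $\Delta/12$, the $e_i$ are thus orthonormal, and $F$
is orthogonal to them with norm $4/3$. The vectors $\pm e_i\pm e_j$ and
$\pm(w+\frac34F)$ are the roots of $E_6$, and $F$ is a minuscule weight. Since
$F$ and the $R_w$ generate $M$, we have $M=E_6^*(12)$. For $\sigma=5$, the same
formulae identify $M$ with the orthogonal complement of the root $e_4-e_5$.
Finally, the generators $H$, $F$, $R_w$ of $L$ all have degree $4$. Hence
$L=\Z H\oplus H^\perp$, and $H^\perp$ is $M$ with the form $-\Delta/4$.
\end{proof}

\section{A bound on the defect}\label{sec:bound}

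I first show that non-terminal quartics have small defect, and then assemble
the upper bounds.

\subsection{Quartics with a non-terminal point}

An isolated hypersurface $3$-fold singularity is terminal if and only if it is
cDV \cite{Rei87}. At a double point that is not cDV, the quadratic part has rank
$1$. Suppose that the equation of such a point is $t^2+c(y,z,w)+G=0$, where $c$
is a cubic form and $G$ has multiplicity at least $4$. The classification of Du
Val points \cite[4.25]{KM98}, applied to a general hyperplane section, shows
that:
\begin{itemize}
\item[(a)] $c$ is zero or a cube, since otherwise the point is of type $cD$;
\item[(b)] if $c=y^3$, then $G$ has no monomial of weight less than $6$ for the
weights $(3,2,1,1)$ on $(t,y,z,w)$, since otherwise the point is of type $cE$.
\end{itemize}

\begin{pro}\label{pro:nonterm}
Let $Y$ be as in Theorem~\ref{thm:1}, and assume that $Y$ is not terminal. Then
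$\sigma(Y)\le3$. If $\sigma(Y)\ge2$, then $\mu(Y)\le4$.
\end{pro}

\begin{proof}
Let $(1:0:0:0:0)$ be a non-terminal point. As $Y$ is not a cone, it has
multiplicity $2$ or $3$.

\setcounter{case}{0}
\begin{case}
The point is a triple point.
\end{case}
Here $Y=\{x_0c+g=0\}$, where $c$ and $g$ are forms in $x_1,\dots,x_4$. The open
set $\{c\ne0\}$ of $Y$ is isomorphic to the open set $\{c\ne0\}$ of $\PS^3$,
whose class group is finite. So $M\otimes\Q$ is spanned by the non-Cartier
components of the divisor $\{c=0\}\in|3H|$, which has degree $12$. If
$\sigma>0$, these components satisfy a linear relation in $M$, and
$\sigma+1\le12/\mu$. Both assertions follow.

\begin{case}
The point is a double point.
\end{case}
In suitable coordinates,
\[Y=\{(x_0x_1+q)^2+x_0c+g=0\},\]
where $q$ and $c$ are forms in $x_2,x_3,x_4$ and $g$ is a form in
$x_1,\dots,x_4$. In the chart $x_0=1$, put $t=x_1+q$. By (a), we may assume that
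$c=x_2^3$ or $c=0$.

Suppose that $c=x_2^3$. Put $q_0=q(0,x_3,x_4)$, and write
$g\equiv g_4+x_1g_3+x_2g_3'$ modulo $(x_1,x_2)^2$, with $g_4,g_3,g_3'$ forms in
$x_3,x_4$. The terms of weight less than $6$ are $g_4+x_2g_3'-q_0g_3$. By (b),
$g_4=g_3'=q_0g_3=0$. If $q_0=0$, then $Y$ contains the plane $\{x_1=x_2=0\}$. If
$g_3=0$, then $Y$ is singular along $\{x_1=x_2=q_0=0\}$. Both are excluded, so
$c=0$.

Let $V=\{t^2+g=0\}$ be the double cover of $\PS^3$ branched along $g$, and let
$h$ be the pull back of a plane. Setting $t=x_0x_1+q$ identifies the open sets
$\{x_1\ne0\}$ of $Y$ and $V$. The divisor $\{x_1=0\}$ is prime on $Y$, so the
class group of this open set is $M$. Hence $\sigma(Y)\le\rk\Cl V-1$. The section
$S=\{x_0=\ell(x_1,\dots,x_4)\}$ of $Y$ is isomorphic to the ample Cartier
divisor $\{t=x_1\ell+q\}\in|-K_V|$. In particular, $V$ has isolated
singularities.

I claim that $V$ is terminal. At a non-terminal point, its equation is
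$t^2+c'+G$, where $c'$ and $G$ are forms of degrees $3$ and $4$ in $y,z,w$. If
$c'=y^3$, then $y^2$ divides $g$ by (b), and the singularities are not isolated.
If $c'=0$, the branch surface is a cone over a non-singular plane quartic. This
curve has a bitangent, so $g$ is a square modulo a linear form. The
corresponding hyperplane section of $Y$ splits into two divisors of degree $2$,
which is excluded.

Apply Theorem~\ref{thm:smooth} to a small $\Q$-factorialisation of $V$. We
obtain a $3$-fold $X$ with $\Pic X\simeq\Cl V$ and $A=2h$. It is admissible,
since $(A^2T)$ is a positive multiple of $4$ for every prime divisor $T$.
Restriction to $S$ gives an isometric map $\Pic X\to L$ that sends $h$ to $H$.
The image of a class $D$ has degree $\frac12(A^2D)$.

Since $A=2h$, no $3$-fold obtained from $X$ by flops is the blow up of a curve.
Nor is it the blow up of a point: the exceptional divisor would give a class of
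degree $2$ and square $-2$ in $L$, with $\Delta=12$. Thus $X$ is primitive, and
$\sigma(Y)\le2$ by Lemma~\ref{lem:end}. If equality holds, $X$ is a conic bundle
over $\PS^1\times\PS^1$, with empty discriminant because $A=2h$. The pull back
of a ruling gives a class of degree $4$ and square $0$ in $L$. By
Proposition~\ref{pro:lift}, $\mu(Y)\le4$.
\end{proof}

\subsection{Proof of the upper bounds}

Let $Y$ be as in Theorem~\ref{thm:1}, with $\sigma>0$; then $\lambda\ge16$. By
Proposition~\ref{pro:nonterm}, we may assume that $Y$ is terminal. By
Remark~\ref{rem:low} and Proposition~\ref{pro:lift}, $\mu=3$ if and only if $17$
is represented. In that case, $\sigma\le4$ by Proposition~\ref{pro:17}.

Suppose that $\mu=4$. If $16$ is represented, Proposition~\ref{pro:16} gives
$\sigma\le6$ and determines $L$ when $\sigma\ge5$. Otherwise $\lambda\ge20$, and
$\sigma\le3$ by Propositions~\ref{pro:short} and~\ref{pro:20}.

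If $\mu\ge5$, none of $16,17,24$ is represented, by Proposition~\ref{pro:lift}.
Propositions~\ref{pro:short} and~\ref{pro:20} then give $\sigma\le2$. If
$\mu\ge7$, then $\lambda\ge32$ by Proposition~\ref{pro:lift}, and $\sigma\le1$
by Proposition~\ref{pro:short}.

This proves Theorems~\ref{thm:1} and~\ref{thm:2}, apart from the existence
statements.

\section{Quartics with maximal defect}\label{sec:examples}

I now construct terminal quartics that attain each bound, starting from their
hyperplane sections.

\subsection{From K3 surfaces to quartic $3$-folds}

Every even hyperbolic lattice of rank at most $10$ is the Picard lattice of a K3
surface \cite[Corollary 2.9]{Mrr84}. Let $L$ be a quartic lattice of such a rank
with $\lambda\ge16$. After reflections and a change of sign, we may assume that
$H$ is nef. It is then very ample \cite{SD74}, because $1,4,8$ are not
represented. Thus $L=\Pic S$ for a non-singular quartic surface $S$.

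\begin{rem}\label{rem:cone}
Take $L=\Z H\oplus E_8(-2)$. The cone over $S$ has class group $L$. It has
defect $8$ and contains no surface of degree less than $4$.
\end{rem}

\begin{lem}\label{lem:build}
Let $V$ be $\PS^3$ or a quadric of rank $4$ in $\PS^4$. Let $S\in|-K_V|$ be
non-singular, and let $\Gamma_1,\dots,\Gamma_m\subset S$ be non-singular
irreducible curves. Assume that:
\begin{enumerate}
\item $H=-K_V|_S-\sum\Gamma_j$ is very ample and $H^2=4$,
\item the map $\Cl V\oplus\bigoplus\Z\Gamma_j\to\Pic S$ is injective.
\end{enumerate}
Then $(S,H)$ is a hyperplane section of a terminal quartic $Y$, and restriction
identifies $\Cl Y$ with the image of this map.
\end{lem}

\begin{proof}
The surface $S$ lies in the non-singular locus of $V$. Take a projective small
resolution of $V$, and blow up the strict transforms of
$\Gamma_1,\dots,\Gamma_m$ in turn. These blow ups do not change $S$. We obtain a
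non-singular $3$-fold $X$ with $S\in|A|$ and $A|_S=H$, such that
$\Pic X\to\Pic S$ is the map in 2.

Since $H^1(X,\OO_X)=0$, the system $|A|$ restricts onto $|H|$. It defines a
morphism $f\colon X\to\PS^4$ that embeds $S$ as a quartic surface. As $(A^3)=4$,
the morphism $f$ is birational onto a quartic $Y$ with hyperplane section $S$.
Hence $Y$ has isolated singularities, none of which lies on $S$, and $f$ is
crepant. An exceptional divisor of $f$ would map to a singular point. It would
be disjoint from $S$, contrary to 2. So $f$ is small, $Y$ is terminal and
$\Cl Y=\Pic X$.
\end{proof}

\subsection{The examples}

\begin{exa}[$\mu=4$, $\sigma=6$]\label{exa:E6}
Let $L=\Z H\oplus E_6^*(-3)$. This lattice is even, $\lambda=16$, and all
degrees are divisible by $4$. I use the description of $M=E_6^*(12)$ in the
proof of Proposition~\ref{pro:16}. Put $w_0=\frac12\sum e_i$ and $w_i=e_i-w_0$.
Lift the minuscule weight $F$ and the roots $R_i=w_i+\frac34F$ to classes of
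degree $4$. Then $F^2=0$, $R_i^2=-2$, $F\cdot R_i=1$ and
\[3R_0+R_1+\dots+R_5=2H+6F.\]
The class $F'=H+F-R_0$ has degree $4$ and square $0$, and $F\cdot F'=3$. By
Remark~\ref{rem:low}, the $R_i$ are non-singular rational curves on $S$, while
$|F|$ and $|F'|$ are elliptic pencils with integral fibres.

The class $h=F+F'$ has square $6$. It is ample, because no $(-2)$-curve lies in
a fibre of $|F|$. Two distinct elliptic pencils have intersection number at
least $2$, so $h$ has degree at least $3$ on every elliptic curve. By
\cite{SD74}, $h$ embeds $S$ in $\PS^4$ as the complete intersection of a quadric
$V$ and a cubic. The map $H^0(F)\otimes H^0(F')\to H^0(h)$ is injective, since
$F'-F$ is not effective. Hence $V$ has rank $4$, and its two families of planes
cut out $F$ and $F'$.

The curves $R_1,\dots,R_5$ are conics on $V$, any two of which meet in one
point, and $3h-R_1-\dots-R_5=H$. The classes $F,F',R_1,\dots,R_5$ span
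$L\otimes\Q$, because $w_1,\dots,w_5$ are independent. Lemma~\ref{lem:build}
gives a terminal quartic of defect $6$ on which all degrees are divisible by
$4$. Its lattice represents $16$, so $\mu=4$. By Lemma~\ref{lem:deform}, every
smaller defect also occurs without planes or quadrics.
\end{exa}

In the remaining examples, $L$ has a basis $h,\Gamma_1,\dots,\Gamma_m$ with
$h^2=4$, and $H=4h-\sum\Gamma_j$. In each case $H^2=4$ and $\Delta$ is positive
definite on $M$, so $L$ is a quartic lattice. To apply Lemma~\ref{lem:build}
with $V=\PS^3$, we need $h$ to be very ample and each $\Gamma_j$ to be the class
of a non-singular irreducible curve.

\begin{exa}[$\mu=3$, $\sigma=4$]
Take the basis $h,l_1,l_2,l_3,C$ with
\[
h\cdot l_i=1,\quad l_i\cdot l_j=-2\delta_{ij},\quad h\cdot C=6,\quad
C\cdot l_i=3,\quad C^2=0.
\]
The degrees of $h,l_i,C$ are $7,3,15$. Let $v_0,\dots,v_3$ be the standard basis
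of $\Z^4$, and send $h$ to $v_0+v_1+v_2+v_3$ and $l_i$ to $v_0+v_i$. This
identifies $M$ with the vectors of even coordinate sum, and $\Delta$ with
$9a_0^2+8(a_1^2+a_2^2+a_3^2)$. Hence $\lambda=16$ and $17$ is represented. By
Lemma~\ref{lem:h}, $h$ is very ample, and it embeds the $l_i$ as lines. The
class $Q=2h-\sum l_i$ has degree $5$ and square $-2$, so it is an integral
curve. We have $C=Q+2h-H$ and $C\cdot Q=3$.

I claim that $C$ is nef. Otherwise, $C\cdot\Gamma=-k<0$ for a $(-2)$-curve
$\Gamma\ne Q$. Put $z=h\cdot\Gamma$, so that
$\deg\Gamma=2z+k+Q\cdot\Gamma\ge2z+1$. The reflected class $C'=C-k\Gamma$ is
effective of square $0$. Thus $h\cdot C'\ge3$, that is $kz\le3$.
\begin{itemize}
\item If $z=1$, then $h-\Gamma$ is effective of square $0$, so it has degree at
least $4$. This forces $\deg\Gamma=3$ and $Q\cdot\Gamma=0$. The line $\Gamma$
then meets some $l_i$, and $h-\Gamma-l_i$ is effective of degree $1$.
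\item If $z=2$, then $h-\Gamma$ is effective of degree at most $2$.
\item If $z=3$, then $k=1$ and $h-C'$ is effective of degree $\deg\Gamma-8$. So
$\deg\Gamma\ge11$, and $2h-\Gamma$ is effective of square $2$ and degree at most
$3$.
\end{itemize}
Each case contradicts Remark~\ref{rem:low}. Thus $C$ is nef and primitive, and
$|C|$ contains a non-singular elliptic curve. The resulting quartic has
$\sigma=4$ and $\mu=3$.
\end{exa}

\begin{exa}[$\mu=5$ or $6$, $\sigma=2$]
Take $h\cdot\Gamma_1=h\cdot\Gamma_2=5$ and $\Gamma_1^2=0$, and let
$(\Gamma_2^2,\Gamma_1\cdot\Gamma_2)$ be $(-2,11)$ or $(0,10)$. Then $\deg h=6$.
In the basis $h,\Gamma_1-2h$ of $M$, the form $\Delta$ is
\[20a^2-12ab+25b^2\qquad\text{or}\qquad20a^2+20b^2.\]
In both cases $\lambda=20$ and $24$ is not represented. By Lemma~\ref{lem:h},
$h$ is very ample and has degree at least $4$ on every curve. All members of
$|\Gamma_j|$ are therefore integral, and the general one is non-singular. Both
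quartics have $\sigma=2$, and $\mu\ge5$ by Remark~\ref{rem:low}. The first
lattice represents $25$, so $\mu=5$. In the second, all degrees are even and
$20$ is represented, so $\mu=6$.
\end{exa}

\begin{exa}[$\mu=8$, $\sigma=1$]
This example is known \cite{BL12}. Take $h\cdot\Gamma=8$ and $\Gamma^2=4$. Then
$L=\Z H\oplus\Z(h-2H)$, with form $4a^2-12b^2$ and $\lambda=48$. No non-zero
class has square $0$ or $-2$, so $h$ and $\Gamma$ are very ample. On the
resulting quartic all degrees are divisible by $4$, and $h$ is effective of
degree $8$. By Remark~\ref{rem:low}, $\mu=8$.
\end{exa}

This completes the proof of Theorems~\ref{thm:1} and~\ref{thm:2}.

\begin{thebibliography}{BCHM10}

\bibitem[ACM17]{ACM17} M.~Arap, J.~Cutrone and N.~Marshburn, On the existence of
certain weak Fano threefolds of Picard number two, \emph{Math. Scand.} 120
(2017).

\bibitem[Bea00]{Bea00} A.~Beauville, Determinantal hypersurfaces,
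\emph{Michigan Math. J.} 48 (2000).

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan,
Existence of minimal models for varieties of log general type, \emph{J. Amer.
Math. Soc.} 23 (2010).

\bibitem[BL12]{BL12} J.~Blanc and S.~Lamy, Weak Fano threefolds obtained by
blowing-up a space curve and construction of Sarkisov links, \emph{Proc. London
Math. Soc.} 105 (2012).

\bibitem[CHNP13]{CHNP13} A.~Corti, M.~Haskins, J.~Nordstr\"om and T.~Pacini,
Asymptotically cylindrical Calabi--Yau $3$-folds from weak Fano $3$-folds,
\emph{Geom. Topol.} 17 (2013).

\bibitem[IP99]{IP99} V.~Iskovskikh and Yu.~Prokhorov, \emph{Fano varieties},
Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[JR11]{JR11} P.~Jahnke and I.~Radloff, Terminal Fano threefolds and
their smoothings, \emph{Math. Z.} 269 (2011).

\bibitem[Kal07]{Kal07} A.-S.~Kaloghiros, The topology of terminal quartic
$3$-folds, arXiv:0707.1852.

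\bibitem[Kal11]{Kal11} A.-S.~Kaloghiros, The defect of Fano $3$-folds,
\emph{J. Algebraic Geom.} 20 (2011), 127--149; erratum, 21 (2012), 397--399.

\bibitem[Kal12]{Kal12} A.-S.~Kaloghiros, A classification of terminal quartic
$3$-folds and applications to rationality questions, \emph{Math. Ann.} 354
(2012); arXiv:0908.0289.

\bibitem[Kaw88]{Kaw88} Y.~Kawamata, Crepant blowing-up of $3$-dimensional
canonical singularities and its application to degenerations of surfaces,
\emph{Ann. of Math.} 127 (1988).

\bibitem[KO73]{KO73} S.~Kobayashi and T.~Ochiai, Characterizations of complex
projective spaces and hyperquadrics, \emph{J. Math. Kyoto Univ.} 13 (1973).

\bibitem[Kol89]{Kol89} J.~Koll\'ar, Flops, \emph{Nagoya Math. J.} 113 (1989).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Min01]{Min01} T.~Minagawa, Deformations of weak Fano $3$-folds with
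only terminal singularities, \emph{Osaka J. Math.} 38 (2001);
arXiv:math/9905107.

\bibitem[Mor82]{Mor82} S.~Mori, Threefolds whose canonical bundles are not
numerically effective, \emph{Ann. of Math.} 116 (1982).

\bibitem[Mrr84]{Mrr84} D.~Morrison, On K3 surfaces with large Picard number,
\emph{Invent. Math.} 75 (1984).

\bibitem[Nam97]{Nam97} Y.~Namikawa, Smoothing Fano $3$-folds, \emph{J. Algebraic
Geom.} 6 (1997).

\bibitem[Pro18]{Pro18} Yu.~Prokhorov, The rationality problem for conic bundles,
\emph{Russian Math. Surveys} 73 (2018).

\bibitem[RS09]{RS09} G.~V.~Ravindra and V.~Srinivas, The Noether--Lefschetz
theorem for the divisor class group, \emph{J. Algebra} 322 (2009).

\bibitem[Rei87]{Rei87} M.~Reid, Young person's guide to canonical singularities,
\emph{Proc. Sympos. Pure Math.} 46 (1987).

\bibitem[SD74]{SD74} B.~Saint-Donat, Projective models of K3 surfaces,
\emph{Amer. J. Math.} 96 (1974).

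\end{thebibliography}
\end{document}
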